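# Collision of a doubled torus with its parent in a quasiperiodically forced cubic map: Proof of the Heagy–Hammel route and its characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Heagy–Hammel route to strange nonchaotic attractors (SNAs) is proved to occur in the cubic map with pure cosine forcing, for the golden mean and every other Diophantine frequency. At a sequence of points of the $(A-f)$ plane, an analytic attracting torus of period $2q$ collides with its analytic repelling parent of period $q$. The gap closes linearly, and the limit is an SNA whose closure has nonempty interior. On this SNA the fraction of positive finite-time Lyapunov exponents decays exponentially. For the golden mean the phase sensitivity exponent is exactly 1.

## I. INTRODUCTION

In a quasiperiodically forced system a torus usually doubles only a few times before it is destroyed. It is often replaced by a strange nonchaotic attractor, an attracting graph that is discontinuous although its Lyapunov exponent is negative [1]. Heagy and Hammel [2] proposed a mechanism: the strands of the doubled torus wrinkle, touch their unstable parent, and merge into one band. Venkatesan and Lakshmanan [3] found this route numerically, among several others, in the cubic map

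$$x_{i+1}=Q+f\cos 2\pi\theta_i-Ax_i+x_i^3,\qquad \theta_{i+1}=\theta_i+\omega \pmod 1, \tag{1}$$

with $Q=0$ and $\omega$ the golden mean. For the Heagy–Hammel attractor they reported a phase sensitivity exponent [4] of $0.98$, and an exponential decay of the fraction of positive finite-time Lyapunov exponents [5].

Proofs of the existence of SNAs have relied on structure that (1) lacks. They cover projective actions of linear cocycles [6], pinched maps [7,8], and strongly nonlinear monotone maps [9,10]. In the monotone case the repeller loses continuity together with the attractor.

The closest result is Bjerklöv's [11]. He found an SNA, dense in a two-dimensional region, for $x\mapsto c(\theta)x(1-x)$ with a specially built function $c$ that is nearly constant outside two narrow peaks. Ohlson Timoudas [12] showed that this SNA arises from smooth tori whose distance from the repelling line $x=0$ closes linearly. No doubled torus is involved there. We know of no earlier proof of the Heagy–Hammel route in a smooth map, or of an SNA in (1).

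A *torus of period $p$* will mean $p$ disjoint analytic graphs (strands) permuted cyclically by the map. Let $F_+(N)$ be the probability that $|\partial x_N/\partial x_0|>1$, when the phase and the strand of the attractor are chosen uniformly. Put $\Gamma_N=\max_{j\le N}|\partial x_j/\partial\theta_0|$. The letters $C$ and $\gamma$ denote positive constants that may change from line to line, and $\|\cdot\|$ is the distance to $\mathbb Z$. The frequency is *Diophantine* if $\|j\omega\|\ge\gamma j^{1-\tau}$ for all $j\ge1$, and of *bounded type* if one can take $\tau=2$.

**Theorem 1.** *Let $Q=0$ and let $\omega$ be Diophantine. For every large $q$ with $\|q\omega\|\le 1/q$ there is a point $(A_q,f_q)$, tending to $(3,0)$ as $q\to\infty$, such that the following holds for $f=f_q$ and $A\le A_q$ close to $A_q$.*

1. *There is a repelling torus $\Psi$ of period $q$. It depends analytically on $A$, up to and including $A_q$.*
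2. *For $A<A_q$ there is an attracting torus of period $2q$, with one strand on each side of each strand of $\Psi$. Its distance from $\Psi$ lies between $\gamma(A_q-A)$ and $C(A_q-A)$.*
3. *As $A\uparrow A_q$, its strands converge for almost every $\theta$ to invariant measurable graphs. These have negative Lyapunov exponent and attract almost every point of an open set. Their closure contains a neighbourhood of $\Psi$, even after any null set of phases is discarded. Thus they form a nowhere continuous $q$-band SNA of box dimension 2.*
4. *On this SNA, $e^{-CN}\le F_+(N)\le e^{-\gamma N}$ for large $N$.*
5. *If $\omega$ is of bounded type, then $\log\Gamma_N/\log N\to1$ for almost every initial point of that open set.*

For the golden mean, $q$ can be any large Fibonacci number. Collisions with $q=1$ are also obtained, for small frequencies and $Q\neq0$.

From [11] we take the idea of letting the critical orbit land on the repeller at exactly one phase. We also use two classical phenomena: the delay of a period doubling under a slow analytic sweep [13,14], and the quadratic form of periodic windows near a preperiodic parameter [15]. The new step is to tune the delay so that it ends exactly when the sweep reaches band merging. This takes over the role of the designed peaks of [11].

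Section II treats the unforced quadratic map, and Sec. III reduces (1) to a slow sweep of that map. In Sec. IV we prove contraction within two invariant bands. The collision is established in Sec. V and characterized in Sec. VI. Section VII summarizes the results. Two auxiliary proofs are given in the appendices.

## II. THE QUADRATIC MAP IN THE ABSENCE OF FORCING

Let $P_c(y)=y^2+c$ with $c<0$. Put $b=-c$ and define $a>0$ by $a+a^2=b$. Then $-a$ is a fixed point with multiplier $-2a$. Its exponent $\ell=\log 2a$ is positive exactly when $c<-3/4$. The gap

$$E_0(c)=a-(c^2+c)=a(2-2a^2-a^3)$$

has a simple zero at the band-merging parameter $c_*\in(-1.544,-1.543)$, where $0.8392<a<0.8393$. For $c_*<c<0$ the gap is positive, and $P_c$ interchanges the two parts into which $-a$ divides $B_c=[c,c^2+c]$.

We use two classical facts [16]. For $-3/4<c<0$, every orbit in $B_c$ tends to $-a$. For $-5/4\le c<-3/4$, every orbit in $B_c$ lands on $-a$ or tends to the 2-cycle, whose multiplier is $4(1+c)$. Define

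$$\bar\lambda(c)=\begin{cases}\tfrac12\log|4(1+c)|,& -5/4\le c<-3/4,\\[2pt] \tfrac14\log 4ab,& c_*\le c<-5/4.\end{cases}$$

**Lemma 1.** *Let $c_*<c<-3/4$ and let $\nu$ be an invariant probability measure on $B_c$. Then $\int\log|y-a|\,d\nu=\ell\,\nu\{-a\}$. If $\nu\{-a\}=0$, then $\int\log|2y|\,d\nu\le\bar\lambda(c)$.*

*Proof.* We have $P_c(y)+a=(y+a)(y-a)$. So the bounded function $\log|y-a|$ is a measurable coboundary away from $-a$, which gives the first claim. The second is clear for $c\ge-5/4$.

For $c<-5/4$, use the metric $|dy|/\sqrt{a^2-y^2}$ on $(-a,a)$, which orbits visit every second step. With $u=y^2$,

$$P_c^2(y)+a=(a^2-u)(a+b-u),\qquad a-P_c^2(y)=E_0+u(2b-u).$$

The squared derivative of $P_c^2$ in this metric is therefore

$$\frac{16(b-u)^2}{(a+b-u)(2b-u)}\cdot\frac{u(2b-u)}{E_0+u(2b-u)}\le\frac{8b}{a+b}\cdot\frac{a(a+b)}2=4ab .$$

Here the first factor is largest at $u=0$ and the second at $u=a^2$. Hence $|(P_c^{2n})'(y)|\le (4ab)^{n/2}a/\sqrt{a^2-y^2}$. ∎

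Now let $c$ follow the sweep

$$c(t)=c_*+s+\epsilon(1+\cos t), \tag{2}$$

so that $a$, $\ell$ and $\bar\lambda$ become functions of $t$. Define $t_1\in(0,\pi)$ by $c(t_1)=-3/4$, and put

$$\Lambda(t)=\int_{-t_1}^t\ell .$$

An orbit captured by the fixed point at phase $-t_1$ should stay near it while $\Lambda<0$.

**Lemma 2.** *Let $s=0$. Then $\Lambda(\pi)$ is strictly decreasing in $\epsilon$ and vanishes at some $\epsilon_*\in(0.39,0.6)$. At $\epsilon=\epsilon_*$,*

$$I:=\int_{t_1}^{\pi}\ell<\frac\pi2,\qquad \int_\pi^{2\pi-t_1}\bar\lambda<0 .$$

The proof is in Appendix A. Note that at $\epsilon_*$ we have $\int_{-t_1}^{t_1}\ell=-I$ and $\int_0^{2\pi}\ell=I>0$.

## III. REDUCTION OF THE FORCED CUBIC MAP TO A SLOW SWEEP

Let $t\in\mathbb R/2\pi\mathbb Z$, and let $|t|$ be the distance to $0$ on this circle. Consider

$$G(t,y)=(t+h,\;g(t,y)),\qquad g=y^2+c(t)+R(t,y;s,\epsilon), \tag{3}$$

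with $c(t)$ as in (2). We make two assumptions.

- **(H1)** $R$ is real for real arguments and holomorphic for $|\mathrm{Im}\,t|<2$, $|y|<4$, $|s|<1$, $|\epsilon|<1$. On this domain $|R|\le h$ and $\partial_yR(t,0)=0$.
- **(H2)** $|jh|\ge(h/j)^\tau$ for all $j\ge1$.

**Theorem 2.** *Given $\tau$, let $h>0$ be small enough. Then there are $\hat\epsilon$ and $\hat s$ such that $G$ has the properties of Theorem 1 with $q=1$, $\epsilon=\hat\epsilon$, and $s\downarrow\hat s$ in place of $A\uparrow A_q$. In item 5, $h/2\pi$ is assumed to be of bounded type.*

This covers the forced quadratic map, $R=0$. It also covers (1) with $\omega=h/2\pi$ and $A\ge22/h$, where $Q$ and $f$ are the parameters. Indeed, the substitution $x=\xi+y/(3\xi)$ with $\xi=\sqrt{A/3}$ gives (3) with $R=y^3/(3A)$.

*Proof of Theorem 1 from Theorem 2.* Put $t=2\pi\theta$, $L=9^{q-1}$ and $\xi=-\sqrt{A/3}$. Write

$$A=3+m/L,\qquad f=\varphi/L,\qquad x_0=\xi+u,\qquad w=L(3\xi u^2+u^3).$$

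Let $w,m,\varphi,t$ range over compact complex sets. The unforced map has the fixed point $x_+=\sqrt{A+1}$, with multiplier $2A+3=9+O(1/L)$. As $q\to\infty$,

$$L(x_1-x_+)=w+\tfrac34m+\varphi\cos t+o(1).$$

The deviations $z_j=x_j-x_+$ obey $z_{j+1}=(2A+3)z_j+O(z_j^2)+f\cos(t+2\pi j\omega)$. Summing this recursion gives, for fixed large $M$,

$$z_{q-M}=9^{-M}\big(Z+O(9^{-M})+o(1)\big),\qquad Z=w+\tfrac34m+\varphi\,\mathrm{Re}_t\,\frac{e^{it}}{1-e^{2\pi i\omega}/9},$$

where $\mathrm{Re}_t$ denotes the real part for real $t$, continued analytically.

The last $M$ steps tend to the $M$th iterate of $x^3-3x$. This map sends $2\cosh\sqrt Z$ to $2\cosh\sqrt{9Z}$, and $2\cosh\sqrt Z=2+Z+O(Z^2)$. Letting $M\to\infty$, we find that $x_q-\xi\to1+2\cosh\sqrt Z$ locally uniformly.

The limit has a simple zero, with positive derivative, at $Z=-4\pi^2/9$. So there is a bounded sequence of real $m_q$ such that $x_q=\xi$ when $m=m_q$ and $w=\varphi=0$. Taylor expansion at this point gives

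$$x_q-\xi=k_qw+l_q(m-m_q)+r_q\varphi\cos(t+\vartheta_q)+O\big(|w|^2+|m-m_q|^2+|\varphi|^2\big).$$

The numbers $k_q,l_q,r_q$ have positive limits. The term linear in $\varphi$ is exactly a first harmonic, because it is a linear combination of the functions $\cos(t+2\pi j\omega)$. Now set

$$y=3\xi k_qLu,\qquad c_*+s+\epsilon=-3k_ql_qL(m-m_q),\qquad \epsilon=-3k_qr_qL\varphi .$$

After a shift of $t$, and a reflection if needed, the $q$th iterate takes the form (3) with $h=2\pi\|q\omega\|$ and $R=O(1/L)$. Since $u$ enters only through $w$, we have $\partial_yR(t,0)=0$.

As $2\pi\gamma q^{1-\tau}\le h\le2\pi/q$, (H1) holds for large $q$. So does (H2), since $|jh|\ge2\pi\gamma(jq)^{1-\tau}\ge2\pi\gamma(h/2\pi j)^{\tau-1}$. If $\omega$ is of bounded type, so is $h/2\pi$. At fixed $f$, the parameter $s$ is a decreasing affine function of $A$.

The intermediate points $x_{q-j}$, $1\le j<q$, are close to $2\cos(2\pi/3^{j+1})>1.5$. Hence the $q$ images of the return region are disjoint, and the last $q-1$ steps are diffeomorphisms in $x$. For fixed $q$ these steps change distances and derivatives by bounded factors, and add bounded terms to the phase derivative. All five statements therefore carry over. ∎

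## IV. DYNAMICS WITHIN THE TWO BANDS

In this section $o(1)$ refers to $h\to0$. Constants are independent of $h$ unless stated otherwise.

### A. The parent and the bands

**Lemma 3.** *For small $h$, the map $G$ has an invariant curve $y=\psi(t)$. It is holomorphic in $(t,s,\epsilon)$ on a fixed complex neighbourhood of $\mathbb R\times\{(0,\epsilon_*)\}$, and there $\psi=-a(t)+o(1)$ uniformly.*

The proof is in Appendix B. The exponent of $\psi$ is close to $I/2\pi>0$, so $\psi$ is repelling. Write

$$g(t,y)-\psi(t+h)=(y-\psi(t))\,\Delta(t,y).$$

Then $\Delta=y+\psi+O(h)$ and $\partial_y\Delta=1+O(h)$. Let $\tilde\psi(t)=a(t)+o(1)$ be the zero of $\Delta$. It is the other preimage of the parent.

Let $v_n(t)$ be the second coordinate of $G^n(t-nh,0)$, and put $E=\tilde\psi-v_2$. By Cauchy's estimates, $E$ tends to $E_0(c(t))$ together with its derivatives. At $s=0$ the limit has a unique, nondegenerate minimum $0$ at $t=\pi$, and there it increases with $s$.

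The implicit function theorem thus gives analytic functions $s_h(\epsilon)=o(1)$ and $t_*(\epsilon)=\pi+o(1)$ such that $E$ has a double zero at $t_*$ when $s=s_h$. We restrict the parameters to

$$|\epsilon-\epsilon_*|\le\delta,\qquad s_h(\epsilon)\le s\le\delta,$$

with $\delta$ small. On this set,

$$E(t)\ge\gamma\langle t\rangle^2,\qquad \langle t\rangle^2:=|t-t_*|^2+s-s_h .$$

Consider the bands $B^-=[v_1,\psi]$ and $B^+=[\psi,v_2]$. The map $g$ is decreasing on $B^-$, so $G(B^-)=B^+$. Since $E\ge0$, we also have $G(B^+)\subset B^-$. All orbits below lie in $B=B^-\cup B^+$, where $|\partial_yg|\le4$.

For an orbit $(t_j,y_j)$, let $d_j=|y_j-\psi(t_j)|$ and call $D_j=\log(1/d_j)$ its *depth*. Then

$$d_{j+1}=|\Delta(t_j,y_j)|\,d_j,\qquad |\Delta(t_j,y_j)|\ge\gamma\langle t_j\rangle^2 . \tag{4}$$

Near the parent, $\log|\Delta|=\ell+O(d_j)+o(1)$.

### B. Distance from the parent

Put $u_j=\log(1/\langle t_j\rangle)$.

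**Lemma 4.** *Suppose that $\sum_{l=j}^{n-1}\ell(t_l)\ge2\beta(n-j)-C_0$ for $0\le j<n$, where $\beta>0$. If $h$ is small in terms of $\beta$, then*

$$D_n\le C+\max\Big\{D_0-\beta n,\ \max_{j<n}\big[2u_j-\beta(n-j)\big]\Big\}, \tag{5}$$

*where $C$ depends only on $\beta$ and $C_0$.*

*Proof.* Choose $\eta$ so that $\log|\Delta|\ge\ell-\beta$ whenever $d\le\eta$. If $d_j\le\eta$ for all $j<n$, then $d_n\ge d_0e^{\beta n-C_0}$. Otherwise let $j<n$ be the last index with $d_j>\eta$. Then $d_{j+1}\ge\gamma\eta\langle t_j\rangle^2$ by (4), and $d_n\ge d_{j+1}e^{\beta(n-j-1)-C_0}$. ∎

The hypothesis holds in two situations.

**(a)** It holds for every orbit, with $C_0=O(1/h)$, because $\ell$ has positive mean.

**(b)** Fix $s=0$, a value of $\epsilon$ near $\epsilon_*$, and a phase $t^\sharp\in(t_1,2\pi-t_1)$ with $\Lambda(t^\sharp)>0$. The local minima of $T\mapsto\int_{t^\sharp-T}^{t^\sharp}\ell$, for $T>0$, equal $\Lambda(t^\sharp)$ plus nonnegative multiples of $\int_0^{2\pi}\ell$. The integral is therefore positive. It is comparable to $T$ for both small and large $T$, so it is at least $3\beta T$ for some $\beta>0$. Hence the hypothesis holds with $C_0=0$ when $h$ is small and $(s,\epsilon,t_n)$ is close to the chosen values.

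The next lemma describes the delay of the doubling.

**Lemma 5.** *Given $\eta>0$, let $h$ be small. Any orbit that starts before phase $-t_1$ has $d\le\eta$ at all phases in $[-t_1,2\pi-t_1]$ where $\Lambda\le-\eta$.*

*Proof.* Choose $t'$ slightly larger than $-t_1$, with $\Lambda(t')>-\eta/2$. The fixed point of $P_{c(t')}$ attracts $B_{c(t')}$ uniformly. So for any $\eta'>0$, we have $d\le\eta'$ a bounded number of steps after phase $t'$.

While $d\le\eta'$, each step changes $\log d$ by $\ell+O(\eta')+o(1)$. Take $\eta'\le\eta$ so small that the running sums of these increments stay negative up to the last phase where $\Lambda=-\eta$. This is possible because $\Lambda$ first decreases and then increases. Then $d\le\eta'$ persists up to that phase. ∎

### C. Contraction

By Lemma 2 we can fix $r>0$ and $\lambda_0>0$ such that, at $(s,\epsilon)=(0,\epsilon_*)$,

$$r\log4+\int_{\pi+r}^{2\pi-t_1}\bar\lambda<-2\lambda_0 .$$

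A *sweep* is a piece of orbit that runs from the first iterate past $\pi+r$ to the first iterate past $3\pi+r$.

**Lemma 6.** *There is $\zeta>0$ such that, for small $\delta$ and $h$, every sweep with initial depth at most $\zeta/h$ has $y$-derivative at most $e^{-\lambda_0/h}$ in modulus.*

*Proof.* Otherwise there are counterexamples with $\zeta,\delta,h\to0$. Give each point of such a sweep the mass $h$, and pass to a weak limit $dt\,\nu_t(dy)$. Telescoping sums of test functions show that, for almost every $t$, the measure $\nu_t$ is a $P_{c(t)}$-invariant probability on $B_{c(t)}$. Here $c(t)$ has the parameters $(0,\epsilon_*)$. We consider three ranges of phases.

On $(2\pi-t_1,3\pi)$, Lemma 5 shows that $\nu_t$ is the unit mass at $-a$. This range contributes $\Lambda(\pi)=0$ to $\iint\log|2y|\,d\nu_t\,dt$.

On $(\pi+r,2\pi-t_1)$, the function $\log|\Delta|$ tends uniformly to $\log|y-a|$. By (4), its sum over this range is the decrease in depth, which is at most $\zeta/h+C$. Lemma 1 then gives $\int\ell(t)\,\nu_t\{-a\}\,dt\le0$. Since $\ell>0$ here, $\nu_t\{-a\}=0$ almost everywhere. By Lemma 1 again, this range contributes at most $\int\bar\lambda$.

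The range $(3\pi,3\pi+r)$ contributes at most $r\log4$.

The function $\log|2y|$ is upper semicontinuous and bounded above. Hence $\limsup h\sum\log|\partial_yg|\le-2\lambda_0$, a contradiction. ∎

We now fix $\delta$, small enough also for (b) with $t^\sharp=\pi+r$.

**Lemma 7.** *For small $h$ there are $\lambda>0$ and $C$, depending on $h$ but not on $(s,\epsilon)$, such that every orbit satisfies*

$$\Big|\frac{\partial y_n}{\partial y_0}\Big|\le Ce^{-\lambda n}(d_0\rho)^{-C},\qquad\rho=\min_{j<n}\langle t_j\rangle . \tag{6}$$

*Proof.* Call a sweep *bad* if its initial depth exceeds $\zeta/h$, and put $\bar u=\zeta/4h$. Suppose a bad sweep starts at time $i$. By (5), in case (b), either $i\le D_0/\beta$, or some $j<i$ has $u_j\ge\bar u$ and $i-j\le2u_j/\beta$.

A sweep has fewer than $7/h$ steps, and $1/h\le4u_j/\zeta$ for such $j$. So the number of steps outside complete good sweeps is

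$$n'\le \frac Ch+C\max(D_0,0)+C\sum_{u_j\ge\bar u}u_j ,$$

with $C$ independent of $h$.

By (H2), two indices with $u_j\ge u$ are at least $he^{u/\tau}/2$ apart. There are therefore at most $1+2nh^{-1}e^{-u/\tau}$ of them. Integrating over $u$ gives

$$\sum_{u_j\ge\bar u}u_j\le\max\big(\log(1/\rho),0\big)+2nh^{-1}(\bar u+\tau)e^{-\bar u/\tau}.$$

The coefficient of $n$ is $o(1)$. By Lemma 6, $\log|\partial y_n/\partial y_0|\le-\lambda_0(n-n')/7+n'\log4$, and (6) follows. ∎

## V. HEAGY–HAMMEL ROUTE

From here on, constants may depend on $h$ unless stated otherwise.

### A. The doubled torus

Put $K=2\tau+1$. For $\kappa>0$, let $\mathcal R_n(\kappa)$ be the set of phases $t$ with

$$\langle t-jh\rangle\ge\kappa j^{-K}\qquad(1\le j\le n).$$

The constants in this subsection also depend on $\kappa$.

Let $t\in\mathcal R_n(\kappa)$. Consider an orbit that starts $n-1$ steps before phase $t$, at distance at least $\gamma n^{-2K}$ from $\psi$. By (5), its depth $i$ steps before the end is at most $C\log(i+2)$. By (6), the derivative from $i$ steps before the end to $j<i$ steps before the end is at most $Ci^Ce^{-\lambda(i-j)}$. This has two consequences.

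First, $v_n$ and $v_{n+2}$ are the images of $v_1$ and $v_3$ under $G^{n-1}$. Both starting points lie in $B^-$, and (4) bounds their distance from $\psi$ below. So the mean value theorem gives

$$|v_{n+2}(t)-v_n(t)|\le Cn^Ce^{-\lambda n}\qquad(t\in\mathcal R_{n+2}(\kappa)). \tag{7}$$

Second, we may differentiate the recursion for the orbit and sum. The first derivatives $j$ steps before the end are $O((j+1)^C)$, and a second summation gives

$$|v_n'(t)|+|v_n''(t)|+|\partial_sv_n(t)|\le C\qquad(t\in\mathcal R_n(\kappa)). \tag{8}$$

Hence the limits

$$\phi^+=\lim v_{2n},\qquad\phi^-=\lim v_{2n+1}$$

exist on each $\mathcal R_\infty(\kappa)$. These sets cover almost every phase, since $K>1$. The graphs $\phi^\pm$ lie in $B^\pm$ and are interchanged by $G$. By (5) they avoid $\psi$ on each $\mathcal R_\infty(\kappa)$. The bound (7) is uniform in $s\ge s_h$, so for almost every $t$ the values $\phi^\pm(t)$ are continuous in $s$ down to $s=s_h$.

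If $s>s_h$, every phase lies in $\mathcal R_\infty(\sqrt{s-s_h})$. Then $\phi^\pm$ are continuous, and by (6) they attract every point of $B$ off the parent. Some even iterate of $G$ contracts the fibres uniformly near these curves, and hence also on a thin complex neighbourhood. So the $v_n$ converge on a complex strip, and $\phi^\pm$ form an attracting torus of period 2. By (5),

$$\min_t|\phi^\pm-\psi|\ge\gamma(s-s_h). \tag{9}$$

### B. The collision

**Lemma 8.** *For small $h$ there is $\hat\epsilon$ such that $\phi^+(t_*-2h)=0$ at $(\hat s,\hat\epsilon)$, where $\hat s=s_h(\hat\epsilon)$.*

*Proof.* Constants in this proof are independent of $h$. By Lemma 2 we can fix a small $\delta'$ such that, at $s=0$,

- $\Lambda<0$ on $[\pi-2\delta',\pi+\delta']$ for $\epsilon=\epsilon_*+\delta$;
- $\Lambda(\pi-\delta')>0$ for $\epsilon=\epsilon_*-\delta$.

On this range of phases $c$ is close to $c_*$. So $v_2>0$ there. Moreover $G^2$ multiplies the distance from $\psi$ by at least $1.3$ on $[\psi,0]$, because the limiting factor is $(a-y)(a+b-y^2)\ge2a^2>1.4$.

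Let $k_0=\lfloor\delta'/2h\rfloor$. Along the curve $s=s_h(\epsilon)$ define

$$Y_k(\epsilon)=\phi^+(t_*-2kh),\qquad1\le k\le k_0 .$$

By (H2) these phases lie in one set $\mathcal R_\infty(\kappa)$, with $\kappa$ independent of $\epsilon$. So each $Y_k$ is continuous by (7).

At $\epsilon_*+\delta$, all $Y_k$ are close to $\psi$ by Lemma 5, and hence negative.

At $\epsilon_*-\delta$ they cannot all be negative. If they were, the expansion on $[\psi,0]$ would give $Y_{k_0}$ a depth of at least $k_0\log1.3-C$, which is of order $1/h$. But (5), in case (b) with $t^\sharp=\pi-\delta'$, and (H2) bound this depth by

$$C+\max_{j\ge1}\Big[2\tau\log\frac{2k_0+j}{h}-\beta j\Big]=O\Big(\log\frac1h\Big).$$

Thus $\max_kY_k$ vanishes at some $\hat\epsilon$. If $Y_k=0$ there with $k\ge2$, then $Y_{k-1}$ is a value of $v_2$ and is positive, which is impossible. Hence $Y_1=0$. ∎

Fix $\epsilon=\hat\epsilon$. Since $\partial_yg(t,0)=0$, a point $y$ that is the second image of $w\in B^+$ satisfies

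$$\tilde\psi(t)-y=E(t)+V(t,w)\,w^2, \tag{10}$$

where $V$ is smooth and close to $2b-w^2>0$.

By (8), $\phi^+(t_*-2h)=O(s-\hat s)$. Also $E(t_*)=O(s-\hat s)$. So (10) and (4) give

$$\psi(t_*+h)-\phi^-(t_*+h)=O(s-\hat s).$$

Together with (9), this proves items 1 and 2.

### C. Birth of the SNA

Now let $s=\hat s$. By the Borel–Cantelli lemma, almost every $t_0$ satisfies $|t_j-t_*|\ge\gamma j^{-2}$ for all $j\ge1$, with $\gamma$ depending on $t_0$. For such a phase, (6) shows that any two points of the same band, off the parent, approach each other exponentially. It also shows that their Lyapunov exponents are at most $-\lambda$. Thus $\phi^\pm$ attract almost every point of $B$ and are nonchaotic.

To prove that they are strange, we need their shape near $t_*$. Put $\mathcal R=\mathcal R_\infty(h^\tau/2)$.

**Lemma 9.** *Let $\varrho$ be small, $n=2\lceil\log^2\varrho\rceil$ and $U=\tilde\psi-v_n$. There is $\alpha_n\in[\gamma,C]$ such that, for $|t-t_*|\le\varrho$,*

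$$U=\alpha_n(t-t_*)^2+O(\varrho^3),\qquad U'=2\alpha_n(t-t_*)+O(\varrho^2).$$

*All of this interval except a set of measure $O(\varrho^2)$ lies in $\mathcal R$, and $\phi^+=v_n+O(\varrho^3)$ on $\mathcal R$.*

*Proof.* By (H2), the phases $t-2h$ lie in $\mathcal R_n(\kappa)$ for a fixed $\kappa$. So $w(t)=v_{n-2}(t-2h)$ has bounded first and second derivatives by (8). By (7) and Lemma 8, $w(t_*)=O(\varrho^3)$. Substituting in (10) gives both expansions, with $\alpha_n=\frac12E''(t_*)+V(t_*,0)\,w'(t_*)^2$.

If $|t-t_*|\le\varrho$ and $|t-jh-t_*|<h^\tau j^{-K}/2$, then (H2) forces $j\ge h(2\varrho)^{-1/\tau}$. The sum of $j^{-K}$ over these $j$ is $O(\varrho^2)$. The last claim follows from (7). ∎

Fix a small $\eta_1>0$. As in the proof of Lemma 4, a piece of orbit from time $i$ to time $k$ that stays within $\eta_1$ of $\psi$ satisfies

$$d_k\ge\gamma e^{\beta(k-i)}d_i . \tag{11}$$

In particular, the distortion along such pieces is bounded.

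Let $W$ be a small open rectangle very close to $\psi$, on either side of it. There are arbitrarily large $k$ such that $t_*+(k+1)h$ lies in the middle third of the base of $W$, and such that the $k$th pull-back of $W$ along $\psi$ lies below $\psi$. The second condition only fixes the parity of $k$.

By (11) and bounded distortion, this pull-back contains all points below $\psi$ at a distance between $e_k$ and $(1+\gamma)e_k$, over the phases within $e_k^{1/3}$ of $t_*+h$. Here $e_k\to0$ exponentially, and $\gamma$ does not depend on $k$. (Changing the phase by $e_k^{1/3}$ changes the product of the $k$ multipliers only by a factor $1+O(ke_k^{1/3})$.)

Apply Lemma 9 with $\varrho=C\sqrt{e_k}$. For $t\in\mathcal R$ with $|t-t_*|\le\varrho$, the point $G(t,\phi^+(t))$ lies below $\psi$ at distance $\alpha_n'(t-t_*)^2+O(\varrho^3)$, where $\alpha'_n\in[\gamma,C]$. It therefore lies in the pull-back for a set of $t$ of measure at least $\gamma\varrho-O(\varrho^2)>0$.

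So the graphs $\phi^\pm$ meet $W$ over a set of phases of positive measure. Since $W$ was arbitrary, item 3 follows.

## VI. SIGNATURES OF THE SNA

### A. Finite-time Lyapunov exponents

Choose $t_0$ uniformly and start on $\phi^+$ or $\phi^-$. By (5), applied to the past of the orbit, $\mathrm{Prob}(D_0\ge u)\le Ce^{-u/2}$. Also $\mathrm{Prob}(\rho\le e^{-u})\le CNe^{-u}$ for an orbit of length $N$.

By (6), the event $|\partial y_N/\partial y_0|\ge e^{-\lambda N/2}$ requires $D_0+\log(1/\rho)\ge\gamma N-C$. Its probability is therefore exponentially small, which bounds $F_+(N)$ above.

For the lower bound, apply Lemma 9 with $\varrho=4^{-N}$. Over a set of phases of measure at least $\varrho$, the graph $\phi^-$ lies within $C\varrho^2$ of $\psi$. These orbits stay exponentially close to $\psi$ for $N$ steps, so their derivative is at least $\gamma e^{\beta N}$. This proves item 4.

### B. Phase sensitivity exponent

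Let $h/2\pi$ be of bounded type and put $S_j=\partial y_j/\partial t_0$. Then

$$S_{j+1}=\partial_yg\,S_j+\partial_tg . \tag{12}$$

For almost every $t_0$ we have $\min_{j\le N}|t_j-t_*|\ge N^{-1-o(1)}$, where $o(1)$ now refers to $N\to\infty$. Fix such a phase and $y_0\ne\psi(t_0)$. By (5) and (6), for $i\le j\le N$,

$$d_j\ge N^{-C},\qquad|\partial y_j/\partial y_i|\le N^Ce^{-\lambda(j-i)},\qquad |S_j|\le N^C . \tag{13}$$

*Upper bound.* Fix a small $\varepsilon>0$ and put $T=\lceil\log^2N\rceil$. The constants $C$ below do not depend on $\varepsilon$. Call $j$ *close* if $|t_j-t_*|\le N^{-\varepsilon}$. Close indices are separated from each other, and from $0$, by a positive power of $N$.

Suppose that $[j-2T,j)$ contains no close index. Then (5) gives $d_i\ge N^{-3\varepsilon}$ for $j-T\le i\le j$. When (12) is summed, the terms older than $T$ are negligible by (13), and (6) bounds the others. Thus

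$$|S_j|\le N^{C\varepsilon}. \tag{14}$$

In particular, (14) holds at each close index $j$ and at $j-2$. It remains to control the $2T$ steps after a close index $j$. Put

$$Z_i=\frac{\partial\log d_i}{\partial t_0}=\frac{S_i-\psi'(t_i)}{y_i-\psi(t_i)} .$$

Then $|Z_j|\le N^{C\varepsilon}$. By (4), $Z_{i+1}-Z_i$ is the derivative of $\log|\Delta(t_i,y_i)|$ with respect to $t_0$. Also $\Delta$ equals $\tilde\psi-y$ times a smooth nonvanishing function.

If $y_j\in B^-$, then $|\Delta|\ge\gamma$ and $|Z_{j+1}|\le N^{C\varepsilon}$. If $y_j\in B^+$, then (10) with $w=y_{j-2}$ gives

$$|Z_{j+1}|\le N^{C\varepsilon}+C\,\frac{|t_j-t_*|+|w|(1+|S_{j-2}|)}{|t_j-t_*|^2+w^2}\le N^{1+C\varepsilon}.$$

Let $k>j$ be the first index with $d_k>\eta_1$. By (11) and (13), $k-j\le C\log N$ and $\sum_{j<i<k}d_i\le C\eta_1$. For $j<i<k$ we have $|Z_{i+1}-Z_i|\le C(1+d_i|Z_i|)$. Since $\eta_1$ is small, it follows that for $j<i\le k$,

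$$\tfrac12|Z_{j+1}|-C\log N\le|Z_i|\le2|Z_{j+1}|+C\log N . \tag{15}$$

So $|S_i|\le N^{1+C\varepsilon}$ up to time $k$. Restart (5) and (6) at time $k$, where $d_k>\eta_1$. The remaining steps then cost only a further factor $N^{C\varepsilon}$. Hence $\Gamma_N\le N^{1+C\varepsilon}$.

*Lower bound.* The rotation by $2h$ is also of bounded type. So there is $j\in[N/2,3N/4]$ with $y_j\in B^+$ and $\varrho:=|t_j-t_*|\le C/N$.

Take $n$ as in Lemma 9, and compare the last $n-1$ steps of the orbit with those of the orbit ending at $v_n(t_j)$. The two orbits lie in the same band. By (6), they differ by at most $N^Ce^{-\lambda i}$ after $i$ of these steps. Subtracting their recursions (12) and using (13), we get

$$|y_j-v_n(t_j)|+|S_j-v_n'(t_j)|\le N^Ce^{-\lambda n}=O(\varrho^3).$$

In particular $Z_j=O(1)$, and Lemma 9 gives

$$Z_{j+1}=\frac{2+o(1)}{t_j-t_*}.$$

By (15), $|S_k|\ge\eta_1|Z_k|-C\ge\gamma N$, and $k\le N$. Hence $\Gamma_N\ge\gamma N$.

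Since $\varepsilon$ was arbitrary, item 5 follows. This completes the proof of Theorems 1 and 2. ∎

## VII. CONCLUSION

The Heagy–Hammel route occurs in the cubic map with pure cosine forcing, at the golden mean frequency. Table I compares the theorem with the numerical description of this route in [3].

**Table I. The Heagy–Hammel route in the forced cubic map.**

| Property | Observed in [3] | Proved here |
|---|---|---|
| Frequency | golden mean | every Diophantine frequency |
| Collision | strands approach the parent | gap of exact order $A_q-A$; parent stays analytic |
| Attractor | fractal, negative exponent | SNA whose closure has interior |
| $F_+(N)$ | exponential fit | exponential upper and lower bounds |
| Phase sensitivity exponent | $0.98$ | exactly 1 (bounded type) |

The theorem has definite limits. It gives one collision point in each of infinitely many windows, not a curve of collisions, and it says nothing about $A>A_q$. For the golden mean the period $q$ is large, so the particular parameter values simulated in [3] are not covered. The other routes reported there are not treated.

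## APPENDIX A: CHOICE OF THE SWEEP

We prove Lemma 2. Let $s=0$ and $\epsilon_0\le\epsilon\le0.6$, where $\epsilon_0=(-3/4-c_*)/2>0.396$.

The number $\Lambda(\pi)$ is the minimum of $\int_{-x}^\pi\ell$ over $0\le x\le\pi$. So it is strictly decreasing in $\epsilon$. It is positive at $\epsilon_0$, where $t_1=0$.

At $\epsilon=0.6$ take $x=\pi/2$. We have $1-4c<4.776-2.4\cos t$. The means of $1-4c$ over $[-\pi/2,\pi/2]$ and $[\pi/2,\pi]$ are thus below $3.25$ and $6.31$. The function $\ell=\log(\sqrt{1-4c}-1)$ is concave in $c$, so Jensen's inequality gives

$$\Lambda(\pi)<\frac\pi2\log(0.803^2\times1.512)<0 .$$

This yields $\epsilon_*$.

Now let $\epsilon=\epsilon_*$. Everywhere $2a<1.68$. On $[0,\pi/2]$ we have $c>-1.15$, so $2a<1.37$ there. Hence $I<\frac\pi2\log(1.37\times1.68)<\frac\pi2$.

For the last inequality put $x=c-c_*$. On $[\pi,2\pi-t_1]$,

$$\epsilon\,dt=p(x)\,dx,\qquad p(x)=\frac{\epsilon}{\sqrt{x(2\epsilon-x)}}\ge1 .$$

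On $-5/4\le c<-3/4$ we have $\bar\lambda\le0$. This range therefore contributes to $\epsilon\int\bar\lambda\,dt$ at most

$$\int_{-5/4}^{-3/4}\tfrac12\log|4(1+c)|\,dc=-\tfrac14 .$$

The remaining range is $0\le x<X$, with $0.293<X<0.3$. There

$$\bar\lambda(c_*)<\tfrac14\log5.19<0.412,\qquad \frac{d\bar\lambda}{db}=\frac14\Big(\frac1b+\frac1{a(1+2a)}\Big)>0.27,$$

so $\bar\lambda\le0.412-0.27x$. For $x<\epsilon$ the weight $p$ increases with $\epsilon$. Hence $\int_0^Xp<0.6\arccos\frac12=0.2\pi$. This range contributes less than

$$0.412\times0.2\pi-0.135\times0.293^2<0.248 .$$

The total is negative. ∎

## APPENDIX B: EXISTENCE OF THE PARENT

We prove Lemma 3. For a curve $\chi$, define its defect by $\mathcal D\chi(t)=\chi(t+h)-g(t,\chi(t))$.

On the strip $|\mathrm{Im}\,t|\le1$, at the parameters $(0,\epsilon_*)$,

$$\mathrm{Re}\,c\le-1.543+0.6(1+\cosh1)<0 .$$

Thus $2a=\sqrt{1-4c}-1$ is holomorphic there, with $\mathrm{Re}\,2a\ge\gamma$ and $|a|<2$. The same holds for nearby complex parameters. Moreover $\mathcal D(-a)=O(h)$.

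*An approximate curve.* Let $\Pi$ be the projection on the Fourier modes $|k|\le\pi/2h$. For $u$ in its range, let $\|u\|_2$ be the larger of the $L^2$ norms on the two lines $\mathrm{Im}\,t=\pm1$. Then $\sup|u|\le Ch^{-1/2}\|u\|_2$ on the strip.

Put $\mathcal Lu=\Pi\big(u(\cdot+h)+2au\big)$. Since $\cos kh\ge0$ for the retained modes, on each line

$$\mathrm{Re}\langle\mathcal Lu,u\rangle\ge\gamma\langle u,u\rangle .$$

So $\mathcal L^{-1}$ is bounded independently of $h$. The equation $\Pi\mathcal D(-a+u)=0$ reads

$$u=\mathcal L^{-1}\Pi\big[u^2+R(t,-a+u)-R(t,-a)-\mathcal D(-a)\big].$$

The right side preserves a ball $\|u\|_2\le Ch$ and has Lipschitz constant $O(h^{1/2})$ there. Its fixed point gives a curve $\chi=-a+O(h^{1/2})$ whose defect is bounded on the strip and has only modes $|k|>\pi/2h$. For any fixed $\sigma<1$ it follows that

$$|\mathcal D\chi|\le Ce^{-(1-\sigma)\pi/2h}\qquad(|\mathrm{Im}\,t|\le\sigma).$$

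*The exact curve.* The curve $\chi+z$ is invariant if and only if

$$z(t)=\frac{z(t+h)+\mathcal D\chi(t)}{M(t,z(t))}, \tag{B1}$$

where $M=-2a+O(z)+o(1)$ is the divided difference of $g$ between $\chi$ and $\chi+z$.

Take $\ell$ at the parameters $(0,\epsilon_*)$. Its negative and positive parts have integrals $I$ and $2I$. For small $\eta>0$ we can thus choose $\vartheta\in(0,1)$ so that

$$\Phi'=\min(\ell,\vartheta\ell)-3\eta$$

has zero mean. The periodic function $\Phi$ then has oscillation at most $I+6\pi\eta$. Since $I<\pi/2$, for small $\eta$ and $\sigma$ we can add a constant so that $-(1-\sigma)\pi/2<\Phi<0$.

Put $\Omega(t)=e^{\Phi(\mathrm{Re}\,t)/h}$. Then $\Omega\to0$ and $\mathcal D\chi/\Omega\to0$ uniformly on $|\mathrm{Im}\,t|\le\sigma$. Shrink $\sigma$ and the parameter neighbourhood if necessary. Because $\Phi'\le\ell-3\eta$, we then have

$$\Omega(t+h)\le e^{-\eta}\,|M|\,\Omega(t)\qquad\text{whenever }|z|\le\Omega .$$

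So the right side of (B1) preserves the holomorphic functions with $|z|\le\Omega$, and it contracts the norm $\sup|z|/\Omega$. Its fixed point gives $\psi=\chi+z$. Both contractions are uniform in the parameters and respect complex conjugation. Hence $\psi$ is holomorphic in the parameters and real for real arguments. ∎
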